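\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gcm}{\mathfrak{g}_{CM}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ad}{\operatorname{ad}}

\title[A Taylor isomorphism without a grading]
{A subelliptic Taylor isomorphism on infinite-dimensional nilpotent groups without a grading}
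\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex nilpotent Banach Lie group carrying a subelliptic heat kernel measure. The step and the dimension of the center are arbitrary, and no grading is assumed. We prove that the Taylor map is unitary from the square integrable holomorphic functions on the horizontal subgroup onto a noncommutative Fock space. Restriction to that subgroup is isometric on all square integrable holomorphic functions on $G$, and its range at time $t$ contains the whole space at time $Ct$, where $C$ depends only on the step. Restriction is onto, and polynomials are dense, at every time for groups of step two and for groups with a contracting derivation. The same holds at all but countably many times whenever $[\g,[\g,\g]]$ is finite dimensional, which includes every finite-dimensional nilpotent group.
\end{abstract}

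\maketitle
\tableofcontents

\section{Introduction}

Gordina and Melcher \cite{GM} identified the $L^2$-closure of the holomorphic polynomials on a Heisenberg-like group with a completion of a universal enveloping algebra. Their groups are stratified of step two, with a finite-dimensional second layer, and the identification is the composition of a restriction map and a Taylor map. Here we study both maps on an arbitrary nilpotent group. The main difficulty is that such a group need not have dilations.

\subsection{Background}
For an entire function $f$ and the Gaussian measure $\mu_t$ of variance $t$ on $\C$,
\[ \|f\|_{L^2(\mu_t)}^2=\sum_{n=0}^\infty\frac{t^n}{n!}|f^{(n)}(0)|^2 . \]
Driver and Gross \cite{DGr} extended this identity, and the isomorphism it defines, to elliptic heat kernels on simply connected complex Lie groups of finite dimension. Driver, Gross and Saloff-Coste \cite{DGS1} treated subelliptic heat kernels. In \cite{DGS2} they also showed that the tensors of finite rank, which correspond to polynomials, are dense when the Lie algebra is graded and the Laplacian is adapted to the grading. For stratified groups see also \cite[Theorem 4.2]{EGS}.

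In infinite dimensions the Taylor map was studied by Gordina for Hilbert-Schmidt groups \cite{Go}, and by Cecil \cite{Ce} for path groups, with surjectivity when the underlying group is stratified. Driver and Gordina \cite{DG} treated elliptic measures on Heisenberg-like groups, and \cite{GM} treats subelliptic ones. The work closest to ours is the dissertation of Phillips \cite{Ph}. It concerns the hypoelliptic Taylor isomorphism on \emph{graded} nilpotent abstract Wiener Lie groups, and allows infinitely many vertical directions. We claim no novelty for the Taylor and restriction isomorphisms in the graded case.

The density proofs in \cite{DGS2,DG,GM} average over a circle of automorphisms preserving the heat kernel measure. In general there is no such circle. Indeed, there are nilpotent Lie algebras all of whose derivations are nilpotent \cite{DL}.

\subsection{Statement of results}
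\subsubsection{Nilpotent groups and heat kernel measures}
Let $\g$ be a separable complex Banach Lie algebra, nilpotent of step at most $r$. Let $G$ be the same space with the Baker-Campbell-Hausdorff product and identity $e=0$. Let $H$ be a separable complex Hilbert space continuously embedded in $\g$.

The letter $E$ always denotes a finite-dimensional subspace of $H$. It generates a finite-dimensional Lie algebra $\g_E$, with group $G_E\subset G$. Let $B^E$ be a Brownian motion in $E$ whose coordinates in an orthonormal basis are independent complex Brownian motions with $\E|\beta_t|^2=t$. Let $g^E$ solve $dg=g\circ dB^E$ with $g_0=e$, and let $\nu_t^E$ be the law of $g_t^E$.

Fix an orthonormal basis $\{\xi_j\}$ of $H$ and independent complex Brownian motions $\beta^j$. Put $E_N=\operatorname{span}\{\xi_1,\dots,\xi_N\}$, and let $g^N$ be driven by $\sum_{j\le N}\beta^j\xi_j$. Our only standing assumption is that the heat kernel measure exists:
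\begin{equation}\label{e.A}
g_1^N\text{ converges in probability in }\g\text{ as }N\to\infty .
\end{equation}
Then $g_t^N$ converges for each $t$, and $\nu_t$ denotes the law of the limit. H\"ormander's condition says that $\g_0:=\bigcup_E\g_E$ is dense in $\g$. The proofs do not need it.

Let $G_h$ be the subgroup of points at finite horizontal distance $d_h$ from $e$. It lies in a Hilbert Lie algebra $\gcm$, which is a completion of $\g_0$ (Section \ref{s.CM}). For the groups $W\times\mathbf C$ of \cite{GM}, both $G_h$ and $\gcm$ equal $H\times\mathbf C$.

\subsubsection{The restriction isomorphism theorem}
Let $\HH(G)$ and $\HH(G_h)$ be the spaces of holomorphic functions (Section \ref{s.hol}). Let $\HH_t^2(G_h)$ consist of those $f\in\HH(G_h)$ for which
\[ \|f\|_{\HH^2_t(G_h)}:=\sup_E\|f\|_{L^2(\nu_t^E)}<\infty . \]
Let $\HH^2_t(G)$ be the closure in $L^2(\nu_t)$ of \emph{all} of $\HH(G)\cap L^2(\nu_t)$. Let $\PP$ be the algebra of polynomials in elements of $\g^*$, and $\PP_t$ its closure in $L^2(\nu_t)$. The space considered in \cite{DG,GM} is $\PP_t$.

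\begin{thm}\label{t.1}
For all $t>0$ and $f\in\HH(G)$,
\[ \|f\|_{L^2(\nu_t)}=\|f|_{G_h}\|_{\HH_t^2(G_h)}\in[0,\infty]. \]
Thus restriction extends to an isometry $R_t:\HH_t^2(G)\to\HH_t^2(G_h)$. It satisfies
\[ |(R_tf)(g)|\le\|f\|_{L^2(\nu_t)}e^{d_h(e,g)^2/2t}\qquad\text{for all }g\in G_h. \]
There is a constant $C_r$, depending only on $r$, such that $\HH^2_{C_rt}(G_h)\subset R_t\PP_t$.
\end{thm}

\begin{thm}\label{t.2}
The map $R_t$ is unitary, and $\PP_t=\HH_t^2(G)$, in each of the following cases.
\begin{enumerate}
\item For all $t>0$, if $r\le2$.
\item For all $t>0$, if $\gcm$ has a bounded derivation $D$ with $DH\subset H$ and $\operatorname{Re}\langle Dh,h\rangle_H\ge\|h\|_H^2$ for all $h\in H$.
\item For all but countably many $t>0$, if $[\g,[\g,\g]]$ is finite dimensional. In this case $\HH_s^2(G_h)\subset R_t\PP_t$ for all $s>t>0$, without exception.
\end{enumerate}
\end{thm}

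Part (1) contains \cite[Theorem 1.1]{GM}. It also confirms the expectation in \cite[Remark 4.2]{GM} that square integrable holomorphic cylinder functions lie in $\PP_t$, and shows that they need not even be cylindrical. Part (2) includes the case of a grading $\g=\bigoplus_{k=1}^rV_k$ by closed subspaces such that $H$ is the orthogonal sum of the $H\cap V_k$: take $D=k$ on $V_k$. Part (3) needs no symmetry. It covers complex versions of Melcher's semi-infinite Lie groups \cite{Me}, as well as groups with infinite-dimensional center. Its finite-dimensional case appears to be new.

\begin{cor}\label{c.fd}
Let $G$ be any simply connected nilpotent complex Lie group of finite dimension, and let $H$ be any generating subspace of $\g$, with any inner product. Then the holomorphic polynomials are dense in $\HH(G)\cap L^2(\nu_t)$ for all but countably many $t$.
\end{cor}

\subsubsection{The Taylor isomorphism theorem}
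Let $J^0$ be the space of sequences $\alpha=(\alpha_n)_{n\ge0}$ of bounded $n$-linear forms on $\gcm$ which together annihilate the ideal of the tensor algebra generated by the elements $y\otimes y'-y'\otimes y-[y,y']$. Put
\[ \|\alpha\|_t^2=\sum_{n=0}^\infty\frac{t^n}{n!}\sum_{j_1,\dots,j_n}|\alpha_n(\xi_{j_1},\dots,\xi_{j_n})|^2,
\qquad J_t^0=\{\alpha\in J^0:\|\alpha\|_t<\infty\}. \]
The Taylor coefficients of $f$ are $\hat f_n(y_1,\dots,y_n)=(\tilde y_1\cdots\tilde y_nf)(e)$, where $\tilde y$ is the left invariant vector field with value $y$ at $e$.

\begin{thm}\label{t.3}
For all $t>0$, the map $f\mapsto\hat f$ is unitary from $\HH_t^2(G_h)$ onto $J_t^0$. The preimage of $\alpha$ is
\begin{equation}\label{e.inv}
f(g)=\sum_{m=0}^\infty\frac1{m!}\alpha_m(g,\dots,g),
\end{equation}
and the series converges absolutely and uniformly on $d_h$-bounded sets. If $r\le2$, then $f$ extends holomorphically to all of $\gcm$.
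\end{thm}

This extends \cite[Theorem 1.2]{GM} to every group satisfying \eqref{e.A}.

The proofs replace the missing dilations in two ways. For the isometry we rotate the driving Brownian motion, which is possible on any group. For surjectivity we use the power maps $g\mapsto\lambda g$. These are not homomorphisms, but they preserve every ideal. In the free nilpotent group they can be written as products of dilations (Lemma \ref{l.word}), and this gives bounds that are independent of dimension. Passing to the free nilpotent group is a standard device, used for the Taylor map in \cite{DGS2}.

Section \ref{s.groups} sets up the groups. Section \ref{s.Taylor} proves Theorem \ref{t.3}, and Section \ref{s.res} proves Theorems \ref{t.1} and \ref{t.2}.

\subsection{Discussion of open questions}
One would like $R_t$ to be unitary for every nilpotent $G$ and every $t$. We do not prove this, and we know no counterexample. Two gaps remain. First, we do not know whether exceptional times occur in Theorem \ref{t.2}(3), or even in Corollary \ref{c.fd}. Second, if $[\g,[\g,\g]]$ is infinite dimensional and there is no derivation as in Theorem \ref{t.2}(2), we obtain surjectivity only up to the change of time $t\mapsto C_rt$. Theorems \ref{t.1} and \ref{t.3} hold as stated in all these cases.

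\section{Infinite-dimensional complex nilpotent groups}\label{s.groups}

\subsection{Free Lie algebras and iterated integrals}
Let $H^{\otimes n}$ be the Hilbert tensor power, and $L_n\subset H^{\otimes n}$ the closed span of the $n$-fold commutators of elements of $H$. Put
\[ \hat L=\prod_{n\ge1}L_n,\qquad \hat L_{>r}=\prod_{n>r}L_n,\qquad L=L_1\oplus\dots\oplus L_r\cong\hat L/\hat L_{>r}. \]
The spaces $\hat L$ and $L$ are Lie algebras, and groups under the Baker-Campbell-Hausdorff product. We write $\hat L(E)$ and $L(E)$ for the same objects built from $E$. For $x=(x_n)\in\hat L$ and $z\in\C$, let $\delta_zx=(z^nx_n)$. Let $S_n(x)$ be the component of degree $n$ of $\exp x\in\prod_nH^{\otimes n}$.

We use the shuffle and antipode identities \cite[Chapters 1 and 3]{Re}, which pass to $\hat L$ by continuity. If $n=n_1+\dots+n_m$, then
\begin{equation}\label{e.sh}
S_{n_1}(x)\otimes\dots\otimes S_{n_m}(x)=\sh_{n_1,\dots,n_m}S_n(x),
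\end{equation}
where $\sh_{n_1,\dots,n_m}$ is a fixed sum of $n!/(n_1!\cdots n_m!)$ permutations of the tensor factors. Also, $S_n(-x)$ is $(-1)^n$ times the reversal of $S_n(x)$.

The tensors $S_n(x)$ with $x\in\hat L(E)$ span $E^{\otimes n}$, as one sees from the coefficient of $s_1\cdots s_n$ in $e^{s_1h_1}\cdots e^{s_nh_n}$. Expanding the logarithm and using \eqref{e.sh} gives a fixed linear combination $\rho_k$ of permutations such that
\begin{equation}\label{e.rho}
x_k=\rho_kS_k(x)\qquad\text{for all }x\in\hat L.
\end{equation}
It follows that $\rho_k$ is a bounded projection of $H^{\otimes k}$ onto $L_k$.

For $u\in L^2([0,1];H)$, put $\ell(u)=\int_0^1\|u(s)\|_H\,ds$. By Chen's theorem (see \cite[Chapter 7]{FV}) there is $x(u)\in\hat L$ such that
\begin{equation}\label{e.sig}
S_n(x(u))=\int_{0<s_1<\dots<s_n<1}u(s_1)\otimes\dots\otimes u(s_n)\,ds,
\qquad\|S_n(x(u))\|\le\frac{\ell(u)^n}{n!}.
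\end{equation}
Each component of $x(u)$ is continuous in $u$. The products $e^{s_1h_1}\cdots e^{s_nh_n}$ above are of the form $\exp x(u)$.

Let $\pi$ be the Lie homomorphism from Lie polynomials in $H$ to $\g$ that extends the inclusion of $H$. It vanishes in degrees above $r$, so it is defined on each $\hat L(E)$.

\subsection{Brownian motion on $G$}
The iterated Stratonovich integrals of $B^E$ over $[0,t]$ are the tensors $S_n(x_t^E)$ of a random element $x_t^E\in\hat L(E)$, and $g_t^E=\pi x_t^E$. Replacing $B^E$ by $zB^E$ replaces $x_t^E$ by $\delta_zx_t^E$.

The complex bilinear covariations of the coordinates of $B^E$ vanish, so these integrals are also It\^o integrals. Hence, for a linear functional $a$ on $E^{\otimes n}$, the variable $a(S_n(x_t^E))$ lies in the $n$th Wiener chaos, and
\begin{equation}\label{e.ito}
\E|a(S_n(x_t^E))|^2=\frac{t^n}{n!}\|a\|^2 .
\end{equation}
We need three facts about the $n$th chaos \cite[Theorems 5.10, 6.7 and 6.12]{Ja}.
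\begin{enumerate}
\item[(C1)] $\|F\|_q\le(q-1)^{n/2}\|F\|_2$ for $q\ge2$.
\item[(C2)] There is $c_n>0$ such that $\E\exp(c_n|F|^{2/n})\le2$ whenever $\|F\|_2\le1$.
\item[(C3)] Convergence in probability implies convergence in $L^2$.
\end{enumerate}

\begin{lem}\label{l.X}
Fix $t>0$ and let $X_k^N=\pi(x_t^{E_N})_k$. For $1\le k\le r$, the sequence $X_k^N$ converges in probability to a limit $X_k\in\g$. If $|z|=1$, then $\sum_kz^kX_k$ has law $\nu_t$. Moreover, $\pi$ extends to a bounded map $L\to\g$.
\end{lem}

\begin{proof}
By Brownian scaling we may take $t=1$. Multiplying all the $\beta^j$ by $z$, with $|z|=1$, preserves their joint law and turns $g_1^N$ into $\sum_kz^kX_k^N$. By \eqref{e.A}, this sum converges in probability to a variable of law $\nu_1$. Fourier inversion over the $r$th roots of unity gives the convergence of each $X_k^N$.

For $\varphi\in\g^*$, the sequence $\varphi(X_k^N)=\varphi\pi\rho_k(S_k(x_1^{E_N}))$ converges in $L^2$ by (C3). By \eqref{e.ito}, $\varphi\pi\rho_k$ is bounded on $\bigcup_NE_N^{\otimes k}$. The uniform boundedness principle shows that $\pi\rho_k$ is bounded there. Its continuous extension agrees with $\pi\rho_k$ on all algebraic tensors, because the bracket is continuous. Finally, $\rho_k$ is the identity on $L_k$.
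\end{proof}

\begin{example}
Suppose that $H$ is the Cameron-Martin space of a complex Gaussian measure on $\g$, possibly degenerate. Suppose also that the bracket maps $\g\times\g$ continuously into a Hilbert space $K$ continuously embedded in $\g$. Then \eqref{e.A} holds. Indeed, $X_1^N$ converges by the It\^o-Nisio theorem. For $k\ge2$, the map $\pi\rho_k$ comes from a bounded multilinear map $\g^k\to K$. Integrating its squared norm against $k$ copies of the Gaussian measure shows that it is Hilbert-Schmidt on $H^{\otimes k}$. So $X_k^N$ converges in mean square by \eqref{e.ito}. This covers the groups of \cite{DG,GM}, and every nilpotent Hilbert Lie algebra with a Hilbert-Schmidt embedding $H\to\g$.
\end{example}

\subsection{The Cameron-Martin subalgebra and the horizontal subgroup}\label{s.CM}
Extend $\pi$ to $\hat L$ by letting it vanish on $\hat L_{>r}$. By continuity it is still a homomorphism.

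\begin{defn}
The \emph{Cameron-Martin subalgebra} is $\gcm=\pi(L)$, with the Hilbert norm of $L/\ker(\pi|_L)$. For $u\in L^2([0,1];H)$, let $g(u)=\pi x(u)$. This is the endpoint of the path from $e$ with left logarithmic derivative $u$. Put
\[ G_h=\{g(u):u\in L^2([0,1];H)\},\qquad d_h(e,g)=\inf\{\ell(u):g(u)=g\}. \]
\end{defn}

Define $d_E$ on $G_E$ in the same way, using $E$-valued $u$. By the Chow-Rashevskii theorem \cite[Chapter 2]{Mo}, $d_E$ is finite and continuous. Thus $\g_0\subset G_h\subset\gcm$, and $\g_0$ is dense in $\gcm$.

\subsection{Powers as products of dilations}

\begin{lem}\label{l.word}
There is $\kappa\ge1$, depending only on $r$, with the following property. For each $\lambda\in\C$ with $|\lambda|=2$ there are $z_1,\dots,z_p\in\C$ and signs $\epsilon_1,\dots,\epsilon_p$ such that $\sum_i|z_i|\le\kappa$ and
\begin{equation}\label{e.word}
\lambda x\equiv(\epsilon_1\delta_{z_1}x)\cdots(\epsilon_p\delta_{z_p}x)\pmod{\hat L_{>r}}
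\qquad\text{for all }x\in\hat L.
\end{equation}
The product on the right is the group product.
\end{lem}

\begin{proof}
Take the free complex Lie algebra on symbols $v_1,\dots,v_r$, give $v_k$ degree $k$, and factor out all degrees above $r$. The result $U$ is a finite-dimensional nilpotent Lie algebra, which we also view as a group. Put $v=\sum_kv_k$ and $\delta_zv=\sum_kz^kv_k$.

The subgroup $\Gamma$ generated by all the $\delta_zv$ is arcwise connected. By Yamabe's theorem \cite{Ya} it is a connected Lie subgroup. Since $U$ is nilpotent and simply connected, $\Gamma$ is therefore a real subalgebra. The real span of the $\delta_zv$ is $\bigoplus_k\C v_k$, because $\operatorname{Re}\sum_kc_kz^k\equiv0$ forces all $c_k=0$. Hence $\Gamma=U$.

Let $\Gamma_p$ be the set of products of $p$ factors $\pm\delta_zv$ with $|z|\le p$. These sets are compact and symmetric, and they increase to $U$. By Baire's theorem some $\Gamma_{p_0}$ has an interior point, so $\Gamma_{2p_0}$ is a neighborhood of $e$. Thus $\Gamma_p$ lies in the interior of $\Gamma_{p+2p_0}$. Consequently the compact set $\{\lambda v:|\lambda|=2\}$ lies in a single $\Gamma_p$. Take $\kappa=p^2$, and apply the homomorphism $U\to L$ that sends $v_k$ to $x_k$.
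\end{proof}

\subsection{Holomorphic functions on $G$ and $G_h$}\label{s.hol}
On the Banach spaces $G$ and $\gcm$, holomorphic means complex Fr\'echet differentiable. We do not assume that $G_h$ is a manifold, so we make the following definition.

\begin{defn}\label{d.hol}
A function $f:G_h\to\C$ belongs to $\HH(G_h)$ if
\begin{enumerate}
\item $f$ is holomorphic on each $G_E$;
\item $u\mapsto f(g(u))$ is continuous on $L^2([0,1];H)$;
\item each form $\hat f_n$ on $\g_0$ is bounded for the norm of $\gcm$.
\end{enumerate}
\end{defn}

For such $f$ we extend $\hat f_n$ to $\gcm$ by continuity, and then $\hat f\in J^0$. A holomorphic function on $G$ or on $\gcm$ restricts to an element of $\HH(G_h)$. By the last assertion of Theorem \ref{t.3}, our space $\HH_t^2(G_h)$ is the space $\HH_t^2(G_{CM})$ of \cite{GM} for the groups considered there.

\begin{remark}
Continuity for the norm of $\gcm$ is needed for the restriction theorem. Let $H\subset W$ be a Hilbert-Schmidt embedding of Hilbert spaces, and let $c\in\Lambda^2H$ have infinite rank. Take $\g=W\oplus(\Lambda^2W/\C c)$ with bracket $w\wedge w'$. Then $\g_0$ is free nilpotent of step two. So the functional $\langle\cdot,c\rangle$ on its second layer has Taylor coefficients of finite norm that satisfy all the algebraic relations. They are not a limit of coefficients of functions $f\in\HH(G)\cap L^2(\nu_t)$, since $\hat f_2(c)=0$ for all such $f$.
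\end{remark}

\begin{lem}\label{l.exp}
If $f$ is holomorphic on $G_E$, $x\in\hat L(E)$ and $z\in\C$, then
\[ f(\pi\delta_zx)=\sum_{n=0}^\infty z^n\hat f_n(S_n(x)), \]
where $\hat f_n$ is viewed as a linear functional on $E^{\otimes n}$.
\end{lem}

\begin{proof}
Since $s\mapsto sy$ is a one-parameter subgroup, $f(y)=\sum_m\hat f_m(y,\dots,y)/m!$ locally uniformly on $G_E$. So the $n$th Taylor coefficient of the entire function $z\mapsto f(\pi\delta_zx)$ is
\[ \sum_m\frac1{m!}\sum_{k_1+\dots+k_m=n}\hat f_m(\pi x_{k_1},\dots,\pi x_{k_m}). \]
As $\widetilde{[y,y']}=[\tilde y,\tilde y']$, each inner term equals $\hat f_n(x_{k_1}\otimes\dots\otimes x_{k_m})$. The total is $\hat f_n(S_n(x))$.
\end{proof}

\section{The Taylor isomorphism}\label{s.Taylor}

\subsection{Noncommutative Fock space}
For $\alpha\in J_t^0$, the restriction of $\alpha_n$ to $H$ is a Hilbert-Schmidt form. We write $a_n$ for the corresponding functional on $H^{\otimes n}$, so that $\|\alpha\|_t^2=\sum_nt^n\|a_n\|^2/n!$.

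\begin{lem}\label{l.fock}
Let $\alpha\in J_t^0$, $y_i\in L_{k_i}$ and $n=k_1+\dots+k_m$. Then
\begin{equation}\label{e.lift}
\alpha_m(\pi y_1,\dots,\pi y_m)=a_n(y_1\otimes\dots\otimes y_m).
\end{equation}
Each $\alpha_m$ is Hilbert-Schmidt on $\gcm$, and $J_t^0$ is a Hilbert space.
\end{lem}

\begin{proof}
For Lie polynomials $y_i$, equation \eqref{e.lift} follows from the relations defining $J^0$. Both sides are continuous, so it holds in general. Now $L^{\otimes m}$ is a finite sum of spaces $L_{k_1}\otimes\dots\otimes L_{k_m}\subset H^{\otimes n}$, and $\pi:L\to\gcm$ is a coisometry. Therefore $\|\alpha_m\|_{HS}\le C(m,r,t)\|\alpha\|_t$. This shows that $\|\cdot\|_t$ is a norm. It also shows that a Cauchy sequence converges in each degree to an element of $J^0$, and completeness follows.
\end{proof}

We will often use the following consequence of the Cauchy-Schwarz inequality:
\begin{equation}\label{e.CS}
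\sum_n\|a_n\|\frac{\ell^n}{n!}\le\|\alpha\|_te^{\ell^2/2t}\qquad\text{for all }\ell\ge0.
\end{equation}

\subsection{Proof of isometry}
The first part of the next proposition is known \cite{DGS1}. We give a short proof because we will reuse it on $G$. The expansion in iterated integrals is the holomorphic chaos expansion of \cite[Theorem 1.9]{DG}.

\begin{prop}\label{p.iso}
If $f$ is holomorphic on $G_E$, then
\begin{gather}
\|f\|_{L^2(\nu_t^E)}^2=\sum_n\frac{t^n}{n!}\|\hat f_n|_{E^{\otimes n}}\|^2,\label{e.fd}\\
|f(g)|\le\|f\|_{L^2(\nu_t^E)}e^{d_E(e,g)^2/2t}\qquad\text{for all }g\in G_E.\label{e.pt}
\end{gather}
If $f\in\HH(G_h)$, then $\|f\|_{\HH_t^2(G_h)}=\|\hat f\|_t$ and
\begin{equation}\label{e.pth}
|f(g)|\le\|\hat f\|_te^{d_h(e,g)^2/2t}\qquad\text{for all }g\in G_h.
\end{equation}
\end{prop}

\begin{proof}
For $|z|=1$, the variable $\pi\delta_zx_t^E$ has law $\nu_t^E$. Lemma \ref{l.exp}, Parseval's identity and Tonelli's theorem give
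\[ \|f\|_{L^2(\nu_t^E)}^2=\E\,\frac1{2\pi}\int_0^{2\pi}|f(\pi\delta_{e^{i\theta}}x_t^E)|^2\,d\theta=\sum_n\E|\hat f_n(S_n(x_t^E))|^2 . \]
By \eqref{e.ito}, this is \eqref{e.fd}. The bound \eqref{e.pt} follows from Lemma \ref{l.exp} with $x=x(u)$, together with \eqref{e.sig} and \eqref{e.CS}.

Let $f\in\HH(G_h)$. The right side of \eqref{e.fd} increases with $E$, and its supremum is $\|\hat f\|_t^2$ because the $\hat f_n$ are continuous. For \eqref{e.pth}, let $u_N$ be the orthogonal projection of $u$ onto $E_N$. Apply \eqref{e.pt} at $g(u_N)$, note that $\ell(u_N)\le\ell(u)$, and let $N\to\infty$ using Definition \ref{d.hol}(2).
\end{proof}

\subsection{An estimate for homogeneous parts and proof of surjectivity}
Fix $\alpha\in J_t^0$. Let $f_m(y)=\alpha_m(y,\dots,y)/m!$, a continuous polynomial on $\gcm$. Define functionals on $H^{\otimes n}$ by $a_{0,0}=a_0$ and
\[ a_{n,m}=\frac1{m!}\sum_{\substack{k_1+\dots+k_m=n\\k_i\ge1}}a_n\circ(\rho_{k_1}\otimes\dots\otimes\rho_{k_m})\circ\sh_{k_1,\dots,k_m}. \]
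(In the language of \cite[Chapter 3]{Re}, we compose $a_n$ with the Eulerian idempotents.) By \eqref{e.sh}, \eqref{e.rho} and \eqref{e.lift}, for all $x\in\hat L$ and $\lambda\in\C$,
\begin{equation}\label{e.two}
f_m(\pi x)=\sum_na_{n,m}(S_n(x)),\qquad a_n(S_n(\lambda x))=\sum_m\lambda^ma_{n,m}(S_n(x)).
\end{equation}
Both sums are finite, because $a_{n,m}=0$ unless $m\le n\le rm$. Taking $\lambda=1$ gives $\sum_ma_{n,m}=a_n$. By Lemma \ref{l.exp}, $a_{n,m}$ is the $n$th Taylor coefficient of $f_m$ restricted to $H$. By \eqref{e.lift}, $a_n(S_n(x))$ depends only on $x$ modulo $\hat L_{>r}$.

\begin{prop}\label{p.key}
With $\kappa$ as in Lemma \ref{l.word}, $\|a_{n,m}\|\le2^{-m}\kappa^n\|a_n\|$ for all $n$ and $m$.
\end{prop}

\begin{proof}
Let $|\lambda|=2$, and let $x'$ be the right side of \eqref{e.word}. Then
\[ S_n(x')=\sum_{n_1+\dots+n_p=n}z_1^{n_1}\cdots z_p^{n_p}\,S_{n_1}(\epsilon_1x)\otimes\dots\otimes S_{n_p}(\epsilon_px). \]
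By the shuffle and antipode identities, $S_n(x')=TS_n(x)$ for a linear combination $T$ of permutations that does not depend on $x$. Permutations are unitary, so
\[ \|T\|\le\sum_{n_1+\dots+n_p=n}\frac{n!}{n_1!\cdots n_p!}|z_1|^{n_1}\cdots|z_p|^{n_p}\le\kappa^n. \]
Since $\lambda x\equiv x'$ modulo $\hat L_{>r}$, we have $a_n(S_n(\lambda x))=a_n(TS_n(x))$. The $S_n(x)$ span a dense subspace, so \eqref{e.two} gives $\sum_m\lambda^ma_{n,m}=a_n\circ T$. This has norm at most $\kappa^n\|a_n\|$ on the circle $|\lambda|=2$. Now apply Cauchy's estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3}]
By Proposition \ref{p.iso}, the Taylor map is an injective isometry. Let $\alpha\in J_t^0$. Proposition \ref{p.key}, \eqref{e.sig} and \eqref{e.CS} give
\[ \sum_n|a_{n,m}(S_n(x(u)))|\le2^{-m}\|\alpha\|_te^{\kappa^2\ell(u)^2/2t}. \]
By \eqref{e.two}, the series $f=\sum_mf_m$ converges absolutely and uniformly on $d_h$-bounded subsets of $G_h$. We may also exchange the sums over $m$ and $n$, which gives
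\begin{equation}\label{e.path}
f(g(u))=\sum_na_n(S_n(x(u))).
\end{equation}
Compact subsets of $G_E$ are $d_h$-bounded, so $f$ is holomorphic on $G_E$. The series \eqref{e.path} converges uniformly for bounded $u$, so $f(g(u))$ is continuous in $u$.

Replace $u$ by $zu$ in \eqref{e.path} and compare with Lemma \ref{l.exp}. This shows that $\hat f_n=a_n$ on every $E^{\otimes n}$. Both $\hat f$ and $\alpha$ satisfy the commutation relations, so they agree on $\g_0$. Hence $f\in\HH(G_h)$ and $\hat f=\alpha$. By Proposition \ref{p.iso}, $f\in\HH_t^2(G_h)$.

Finally, suppose $r=2$, which includes the abelian case. We show that $F(x)=\sum_na_n(S_n(x))$ converges locally uniformly on $L$. Fix $0<\eta<t/6$. By the Chow-Rashevskii theorem in each $L(E)$, the classes of the $x(u)$ are dense in $L$. So $L$ is covered by the open sets
\[ \{x(u)\cdot y:\ y\in L,\ \|y_1\|<\eta,\ \|y_2\|<\eta\}. \]
The norm of $(e^{x(u)}e^y)_n$ is at most the coefficient of $z^n$ in $\exp((\ell(u)+\eta)z+\eta z^2)$. By Cauchy's estimate on $|z|^2=n/2\eta$, this is at most $e^{c\sqrt n}(6\eta/n)^{n/2}$, where $c$ depends only on $u$ and $\eta$. Since $\|a_n\|\le\|\alpha\|_t(n/t)^{n/2}$, the series converges uniformly on each of these sets.

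Thus $F$ is holomorphic on $L$. By \eqref{e.two}, its homogeneous parts are the $f_m\circ\pi$. So $\sum_mf_m$ converges on $\gcm$, and its sum is the composition of $F$ with a bounded linear right inverse of $\pi$. This is the required extension.
\end{proof}

\section{The restriction map}\label{s.res}

\subsection{Construction of the restriction map}

\begin{prop}\label{p.isoG}
If $f\in\HH(G)$, then $\|f\|_{L^2(\nu_t)}=\|\hat f\|_t\in[0,\infty]$.
\end{prop}

\begin{proof}
For $y_1,\dots,y_r\in\g$, expand the entire function
\[ f\Big(\sum_{k=1}^rz^ky_k\Big)=\sum_nz^n\Phi_n(y_1,\dots,y_r). \]
Each $\Phi_n$ is a continuous polynomial on $\g^r$. By Lemma \ref{l.X} and Parseval's identity, as in the proof of \eqref{e.fd},
\[ \|f\|_{L^2(\nu_t)}^2=\sum_n\E|\Phi_n(X_1,\dots,X_r)|^2 . \]
By Lemma \ref{l.exp}, $\Phi_n(X_1^N,\dots,X_r^N)=\hat f_n(S_n(x_t^{E_N}))$, which lies in the $n$th chaos. These variables converge to $\Phi_n(X_1,\dots,X_r)$ in probability, and hence in $L^2$ by (C3). By \eqref{e.ito}, the $n$th term of the last sum is $\frac{t^n}{n!}\lim_N\|\hat f_n|_{E_N^{\otimes n}}\|^2$.
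\end{proof}

Together with Theorem \ref{t.3} and \eqref{e.pth}, this proves all of Theorem \ref{t.1} except its last assertion.

\subsection{A density theorem}
Let $\KK_t$ be the closure in $J_t^0$ of $\{\hat p:p\in\PP\}$. The next proof shows in particular that $\hat p\in J_t^0$, so that $\PP\subset L^2(\nu_t)$. Under the Taylor map, $\KK_t$ corresponds to $R_t\PP_t$. So if $\KK_t=J_t^0$, then $R_t$ is onto and $\PP_t=\HH_t^2(G)$.

\begin{lem}\label{l.HS}
Let $q$ be a Hilbert-Schmidt $m$-linear form on $\gcm$, and let $Q(y)=q(y,\dots,y)$. Then $\hat Q\in\KK_t$ for all $t>0$.
\end{lem}

\begin{proof}
By \eqref{e.sh}, \eqref{e.rho} and Lemma \ref{l.exp}, the restriction of $\hat Q_n$ to $H$ is
\[ \sum_{\substack{k_1+\dots+k_m=n\\1\le k_i\le r}}q\circ(\pi\rho_{k_1}\otimes\dots\otimes\pi\rho_{k_m})\circ\sh_{k_1,\dots,k_m}. \]
Hence $\|\hat Q\|_t\le C(m,r,t)\|q\|_{HS}$. The inclusion of the Hilbert space $\gcm$ in $\g$ is injective, so $\g^*$ restricts to a dense subspace of $\gcm^*$. Therefore $q$ is a Hilbert-Schmidt limit of finite sums of forms $\varphi_1\otimes\dots\otimes\varphi_m$ with $\varphi_i\in\g^*$. These forms define elements of $\PP$.
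\end{proof}

The following theorem completes the proof of Theorem \ref{t.1}.

\begin{thm}\label{t.const}
With $C_r=\kappa^2$, we have $J^0_{C_rt}\subset\KK_t$ for all $t>0$.
\end{thm}

\begin{proof}
Let $\alpha\in J^0_{C_rt}$, with homogeneous parts $f_m$. By Lemmas \ref{l.fock} and \ref{l.HS}, $\widehat{f_m}\in\KK_t$. By Proposition \ref{p.key}, $\|\widehat{f_m}\|_t\le2^{-m}\|\alpha\|_{C_rt}$. So $\sum_m\widehat{f_m}$ converges in $\KK_t$. Its sum is $\alpha$, because $\sum_ma_{n,m}=a_n$.
\end{proof}

\subsection{Proof of surjectivity for all times}

\begin{proof}[Proof of Theorem \ref{t.2}(2)]
By the closed graph theorem, $D|_H$ is bounded on $H$. Let $M$ be its norm, and let
\[ \Sigma=\{z\in\C:2M|\operatorname{Im}z|<\operatorname{Re}z\}. \]
For $z\in\Sigma$ we have $\operatorname{Re}\langle zDh,h\rangle_H\ge\frac12(\operatorname{Re}z)\|h\|_H^2$. So the automorphism $e^{-zD}$ of $\gcm$ has norm at most $e^{-\operatorname{Re}z/2}$ on $H$.

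Given $\alpha\in J_t^0$, let $\alpha^z\in J^0$ be obtained by applying $e^{-zD}$ in every argument. Then $\|a_n^z\|\le e^{-n\operatorname{Re}z/2}\|a_n\|$. Hence $z\mapsto\alpha^z$ is holomorphic from $\Sigma$ to $J_t^0$, and $\alpha^z\in J^0_{C_rt}$ when $\operatorname{Re}z>\log C_r$. By Theorem \ref{t.const}, $\alpha^z\in\KK_t$ for these $z$. By the identity theorem, $\alpha^z\in\KK_t$ for all $z\in\Sigma$. As $z\downarrow0$, we have $\alpha^z\to\alpha$ by dominated convergence. Thus $\KK_t=J_t^0$.
\end{proof}

\begin{notation}\label{n.z}
Let $\vv_k=\pi(\prod_{j\ge k}L_j)$, so that $[\vv_j,\vv_k]\subset\vv_{j+k}$. When $\vv_3$ is finite dimensional, put
\[ \zz=\{y\in\gcm:[y,\gcm]\subset\vv_3\},\qquad H_2=H\cap\zz,\qquad H_1=H\ominus H_2 . \]
Then $\zz$ is closed in $\gcm$ and contains $\vv_2$. Since $\gcm=H+\vv_2$, we have $\gcm=H_1\oplus\zz$. This sum is topological by the open mapping theorem.
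\end{notation}

\begin{proof}[Proof of Theorem \ref{t.2}(1)]
Here $\vv_3=0$, and $\zz$ is the center of $\gcm$. Let $D=1$ on $H_1$ and $D=2$ on $\zz$. All brackets are central, and so is $Dy-y$ for every $y$. Hence
\[ D[y,y']=2[y,y']=[Dy,y']+[y,Dy']. \]
On $H=H_1\oplus H_2$, the operator $D$ is self-adjoint and at least $1$. So part (2) applies.
\end{proof}

\subsection{Proof of surjectivity for all but countably many times}
Theorem \ref{t.2}(3), and with it Corollary \ref{c.fd}, follows at once from the next two propositions. The first holds for every $G$.

\begin{prop}\label{p.count}
For all but countably many $t>0$, the union $\bigcup_{s>t}J_s^0$ is dense in $J_t^0$.
\end{prop}

\begin{proof}
For a finite sequence $I=(j_1,\dots,j_n)$, let $\Lambda_I(\alpha)=\alpha_n(\xi_{j_1},\dots,\xi_{j_n})$. Let $N_I(t)$ be the norm of $\Lambda_I$ on $J_t^0$. It is finite and nonincreasing in $t$. There are countably many $I$, so outside a countable set of times all the $N_I$ are continuous. Fix $t$ outside this set.

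Let $k_I\in J_t^0$ represent $\Lambda_I$, so that $\|k_I\|_t=N_I(t)$. Let $P$ be the orthogonal projection of $J_t^0$ onto the closure of $\bigcup_{s>t}J_s^0$. For $s>t$ and $\alpha\in J_s^0$,
\[ |\Lambda_I(\alpha)|\le\|Pk_I\|_t\|\alpha\|_t\le\|Pk_I\|_t\|\alpha\|_s. \]
Hence $\|Pk_I\|_t\ge\sup_{s>t}N_I(s)=\|k_I\|_t$, and so $Pk_I=k_I$. The $k_I$ span a dense subspace of $J_t^0$, so $P$ is the identity.
\end{proof}

The second proposition uses linear dilations adapted to the lower central series. They fail to be homomorphisms only by terms of lower order, as in Pansu's work on asymptotic cones \cite{Pa}.

\begin{prop}\label{p.eps}
If $[\g,[\g,\g]]$ is finite dimensional, then $J_s^0\subset\KK_t$ whenever $s>t>0$.
\end{prop}

\begin{proof}
The hypothesis implies that $\vv_3$ is finite dimensional. We may assume $r\ge3$. In Notation \ref{n.z}, put $V_1=H_1$. Choose closed complements with $\zz=V_2\oplus\vv_3$ and $\vv_k=V_k\oplus\vv_{k+1}$ for $k\ge3$. Let $\Pi_k$ be the bounded projections associated with $\gcm=\bigoplus_kV_k$, and put $\Delta_z=\sum_kz^k\Pi_k$.

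Let $A_z$ be the operator on $H$ equal to $z$ on $H_1$ and to $z^2$ on $H_2$. It acts on $\hat L$ through its tensor powers. Choose a finite-dimensional $E_0\subset H$ such that, for each $k\ge3$, the space $\vv_k$ is spanned by brackets of length at least $k$ in elements of $E_0$.

In the rest of the proof, $E$ ranges over the finite-dimensional spaces that contain $E_0$ and satisfy $E=(E\cap H_1)\oplus(E\cap H_2)$. Every finite-dimensional subspace of $H$ lies in one of these. Constants will not depend on $E$, nor on $z$ when $|z|\le2$.

\emph{Step 1: the defect is of lower order.} We claim that
\begin{equation}\label{e.defect}
\Delta_z\pi y-\pi A_zy\in\vv_3\cap\vv_{j+1}\qquad\text{for all }y\in L_j.
\end{equation}
For $j=1$ this holds because $\Delta_z=z$ on $H_1$, and $\Delta_z\equiv z^2$ modulo $\vv_3$ on $\zz$. For $j\ge2$, both terms are congruent to $z^j\pi y$ modulo $\vv_{j+1}$. For the first term this follows from the definition of $\Delta_z$. For the second, a bracket of $j$ elements of $H$, one of which lies in $\zz$, is a combination of brackets in which that element is innermost. It therefore lies in $\vv_{j+1}$. This proves the claim. In particular, $\Delta_z\g_E\subset\g_E$.

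For $x\in\hat L$, put
\[ v_j=\pi A_zx_j\in\vv_j,\qquad w_j=\Delta_z\pi x_j-v_j,\qquad v=\sum_jv_j,\qquad w=\sum_jw_j. \]
Define $Y$ by $\Delta_z\pi x=v\cdot Y$, that is, $Y=(-v)\cdot(v+w)$. By the Baker-Campbell-Hausdorff formula, $Y$ is a fixed linear combination of terms $\ad_{y_1}\cdots\ad_{y_p}w$ with $p\ge0$ and $y_i\in\{v,w\}$. Thus $Y\in\vv_3$.

Expand these terms in the $v_j$ and $w_j$. By \eqref{e.defect}, a term whose indices add up to $d$ lies in $\vv_{d+1}$. So it contributes to $\Pi_kY$ only if $d\le k-1$. Therefore
\begin{equation}\label{e.Y}
\|\Pi_kY\|\le C(1+\sigma)^{k-1},\qquad\text{where }
\sigma=\sum_{j=1}^r\big(\|w_j\|+\|\ad_{v_j}|_{\vv_3}\|\big)^{1/j}.
\end{equation}

\emph{Step 2: the defect is exponentially integrable.} For $k\ge3$, choose a linear lift of $V_k$ to the elements of $L(E_0)$ of degree at least $k$. By homogeneity, the horizontal distance from $e$ to $y$ in the finite-dimensional stratified group $L(E_0)$ is at most $C\sum_j\|y_j\|^{1/j}$. Lifting $Y$ and using \eqref{e.Y}, we get
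\[ d_{E_0}(e,Y)\le C\Big(1+\sum_{k=3}^r\|\Pi_kY\|^{1/k}\Big)\le C'(1+\sigma)^{1-1/r}. \]

Now take $x=x_t^E$. Both $w_j$ and $\ad_{v_j}|_{\vv_3}$ are uniformly bounded linear functions of $x_j$, with values in fixed finite-dimensional spaces. By \eqref{e.rho} and \eqref{e.ito}, their coordinates lie in the $j$th chaos and are uniformly bounded in $L^2$. By (C2) and H\"older's inequality, $\E e^{c\sigma^2}\le C$ for some $c>0$. Since $1-1/r<1$, it follows that
\begin{equation}\label{e.int}
\sup_{E}\sup_{|z|\le2}\E\exp\big(M\,d_{E_0}(e,Y)^2\big)<\infty\qquad\text{for every }M<\infty.
\end{equation}

\emph{Step 3: a uniform bound for $f\circ\Delta_z$.} Let $\alpha\in J_s^0$, and let $f$ be its preimage under the Taylor map. Choose $b\in(1,2)$, $\varepsilon>0$ and $q>2$ such that $(q-1)\tau<s$, where $\tau=b^4t+\varepsilon$. Let $|z|=b$.

Let $x'$ be an independent copy of $x_\varepsilon^E$, and let $\E'$ denote expectation over $x'$ alone. Apply \eqref{e.pt} at time $\varepsilon$ to the function $y\mapsto f(v\cdot y)$ on $G_E$. Since $d_E\le d_{E_0}$ on $G_{E_0}$, we obtain
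\[ |f(\Delta_zg_t^E)|^2\le\exp\big(d_{E_0}(e,Y)^2/\varepsilon\big)\,\E'|f(v\cdot\pi x')|^2 . \]
H\"older's inequality, Jensen's inequality and \eqref{e.int} then give
\[ \|f\circ\Delta_z\|_{L^2(\nu_t^E)}\le C\|f(v\cdot\pi x')\|_q. \]
By Lemma \ref{l.exp}, $f(v\cdot\pi x')=\sum_nF_n$ almost surely, where
\[ F_n=\sum_{k=0}^na_n\big(A_z^{\otimes k}S_k(x_t^E)\otimes S_{n-k}(x')\big). \]
The variable $F_n$ lies in the $n$th chaos of the two Brownian motions, and its $n+1$ summands are orthogonal. Since $\|A_z\|\le b^2$, equation \eqref{e.ito} gives
\[ \|F_n\|_2^2\le\|a_n\|^2\sum_{k=0}^n\frac{(b^4t)^k\varepsilon^{n-k}}{k!\,(n-k)!}=\frac{\tau^n}{n!}\|a_n\|^2 . \]
By (C1), $\sum_n\|F_n\|_q\le\|\alpha\|_s\sum_n((q-1)\tau/s)^{n/2}<\infty$. Hence
\begin{equation}\label{e.unif}
M_0:=\sup_E\sup_{|z|=b}\|f\circ\Delta_z\|_{L^2(\nu_t^E)}<\infty .
\end{equation}

\emph{Step 4: conclusion.} For $y\in G_E$, the function $z\mapsto f(\Delta_zy)$ is entire. By \eqref{e.inv}, its $n$th Taylor coefficient is
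\[ Q_n(y)=\sum_{m\le n}\frac1{m!}\sum_{k_1+\dots+k_m=n}\alpha_m(\Pi_{k_1}y,\dots,\Pi_{k_m}y). \]
By Lemmas \ref{l.fock} and \ref{l.HS}, $\widehat{Q_n}\in\KK_t$. Cauchy's formula and \eqref{e.unif} give $\|Q_n\|_{L^2(\nu_t^E)}\le M_0b^{-n}$ for all $E$. By Proposition \ref{p.iso}, $\|\widehat{Q_n}\|_t\le M_0b^{-n}$.

So $\sum_nQ_n$ converges in $\HH_t^2(G_h)$, and hence pointwise by \eqref{e.pth}. Its sum equals $f$ on every $G_E$, so it has the same Taylor coefficients as $f$. Therefore $\alpha=\sum_n\widehat{Q_n}\in\KK_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} M. Cecil, \emph{The Taylor map on complex path groups}, J. Funct. Anal. \textbf{254} (2008), 318--367.

\bibitem{DL} J. Dixmier and W. G. Lister, \emph{Derivations of nilpotent Lie algebras}, Proc. Amer. Math. Soc. \textbf{8} (1957), 155--158.

\bibitem{DG} B. K. Driver and M. Gordina, \emph{Square integrable holomorphic functions on infinite-dimensional Heisenberg type groups}, Probab. Theory Related Fields \textbf{147} (2010), 481--528; arXiv:0809.4979.

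\bibitem{DGr} B. K. Driver and L. Gross, \emph{Hilbert spaces of holomorphic functions on complex Lie groups}, New trends in stochastic analysis (Charingworth, 1994), World Scientific, 1997, 76--106.

\bibitem{DGS1} B. K. Driver, L. Gross, and L. Saloff-Coste, \emph{Holomorphic functions and subelliptic heat kernels over Lie groups}, J. Eur. Math. Soc. \textbf{11} (2009), 941--978.

\bibitem{DGS2} B. K. Driver, L. Gross, and L. Saloff-Coste, \emph{Surjectivity of the Taylor map for complex nilpotent Lie groups}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 177--195.

\bibitem{EGS} N. Eldredge, L. Gross, and L. Saloff-Coste, \emph{Strong hypercontractivity and logarithmic Sobolev inequalities on stratified complex Lie groups}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1510.05151.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

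\bibitem{Go} M. Gordina, \emph{Holomorphic functions and the heat kernel measure on an infinite-dimensional complex orthogonal group}, Potential Anal. \textbf{12} (2000), 325--357.

\bibitem{GM} M. Gordina and T. Melcher, \emph{A subelliptic Taylor isomorphism on infinite-dimensional Heisenberg groups}, Probab. Theory Related Fields \textbf{155} (2013), 379--426; arXiv:1106.1970.

\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{Me} T. Melcher, \emph{Heat kernel analysis on semi-infinite Lie groups}, J. Funct. Anal. \textbf{257} (2009), 3552--3592; arXiv:0902.2500.

\bibitem{Mo} R. Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, American Mathematical Society, 2002.

\bibitem{Pa} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

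\bibitem{Ph} D. Phillips, \emph{The hypoelliptic heat kernel of infinite-dimensional Lie groups: Heisenberg-like quasi-invariance and the Taylor isomorphism}, Ph.D. dissertation, University of Virginia.

\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Ya} H. Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. \textbf{2} (1950), 13--14.

\end{thebibliography}

\end{document}
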